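\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs,microtype}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\wh}{\widehat}
\newcommand{\lb}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\bs}{\backslash}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sh}{\mathrm{short}}
\newcommand{\lo}{\mathrm{long}}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\pa}{\mathrm{par}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
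\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\title[Quaternionic representations on $G_2$ from elliptic terms]{Counting Level-$1$, Quaternionic Automorphic Representations on $G_2$ with Only Regular Elliptic Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dalal described the discrete, level-$1$, quaternionic automorphic representations on $G_2$ of weight $k>2$ in terms of the compact form of $G_2$ and pairs of classical modular forms, and so counted them. His proof goes through Arthur's invariant trace formula, its stabilization, and hyperendoscopy. We prove the same theorem, for all $k>2$ and including the CAP representations, without any of these.

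A multiplier makes the automorphic kernel cuspidal. A high power of an Iwahori-Hecke operator at the prime $2$ then makes everything but the regular elliptic terms negligible. Only these terms need to be stabilized.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Context}
This paper gives a simpler proof of the main theorem of \cite{Dal}. Let $G$ be the split group $G_2$ over $\Z$ and let $G^c$ be its form over $\Z$ that is compact at infinity. We identify the two over each $\Z_v$. Fix $k>2$. Let $\pi_k$ be the quaternionic discrete series of weight $k$ on $G(\R)$ from \cite{GW96}. Let $V$ be the irreducible representation of $G^c(\R)$ of highest weight $(k-2)\beta$, where $\beta$ is the highest root.

A family $c=(c_v)_{v<\infty}$ of semisimple classes in $\wh G=G_2(\C)$ determines an unramified representation $\pi(c)$ of $G(\A^\infty)=G^c(\A^\infty)$. Put
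\[
(w_1,w_2)=\begin{cases}(3k,\,k)&k\text{ even},\\(3k-1,\,k+1)&k\text{ odd},\end{cases}
\]
and let $\iota:\SL_2(\C)\times\SL_2(\C)\to\SO_4(\C)\subseteq\wh G$ be the map under which the $7$-dimensional representation becomes $(\C^2\boxtimes\C^2)\oplus(1\boxtimes\Sym^2\C^2)$. Write $\mc S_w(1)$ for the set of normalized cuspidal eigenforms of weight $w$ and level $1$. Let $n_k(c)$ count the pairs in $\mc S_{w_1}(1)\times\mc S_{w_2}(1)$ whose Satake parameters are sent by $\iota$ to $c_v$ at every prime $v$.

\begin{thm}[Dalal]\label{main}
For every $k>2$ and every $c$, the multiplicities in the discrete spectra of $G$ and $G^c$ satisfy
\begin{equation}\label{JL}
m^G(\pi_k\otimes\pi(c))=m^{G^c}(V\otimes\pi(c))+(-1)^k\,n_k(c).
\end{equation}
The left side is also the cuspidal multiplicity. In particular, the multiset $\mc Q_k(1)$ of discrete, level-$1$, quaternionic automorphic representations of weight $k$ has size
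\begin{equation}\label{count}
|\mc Q_k(1)|=\dim V^{G^c(\Z)}+(-1)^k\,|\mc S_{w_1}(1)|\,|\mc S_{w_2}(1)|.
\end{equation}
\end{thm}

The only earlier proof we know is Dalal's. It starts from Arthur's invariant trace formula. It then uses the full stabilization, through the hyperendoscopy formula of \cite{Fer07} and the Kottwitz-Peng formula \cite{Pen19}, to get an expansion in stable distributions on a general group. That expansion is specialized to $G$ and $G^c$. The proof also needs the Vogan-Zuckerman classification, the Adams-Johnson character formula, and a multiplicity formula for isogenies from \cite{CR15}. Recent work towards an endoscopic classification for $G_2$ \cite{Tak,GST} rests on the stable trace formula as well, and hence on the weighted fundamental lemma (see \cite{HD}).

We use none of this, and we neither need nor reprove the expansion on a general group. No truncation, weighted orbital integral, unipotent term, or singular conjugacy class appears below. Three endoscopic inputs remain, all of which the earlier proof also needs: Langlands's stabilization of the regular elliptic terms, the ordinary fundamental lemma, and Shelstad's transfer for real groups. The main added input is a multiplier theorem for Schwartz functions on a real group.

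The usual simple trace formula needs a supercuspidal place, so it cannot see level $1$. We replace it by combining two older ideas. The first is to annihilate Eisenstein series with multipliers. This is due to Lindenstrauss and Venkatesh \cite{LV07} and, in the form we use, to Beuzart-Plessis, Liu, Zhang, and Zhu \cite{BLZZ21}. The second is Flicker's use of very regular Iwahori functions and the product formula to exclude non-elliptic classes \cite{Fli90}; see also Labesse's elementary functions \cite{Lab90}.

Two further points make the combination work. First, multipliers destroy the compact support that Flicker's argument needs. We show that the resulting error decays faster than any exponential, which is as good as zero when comparing finite sums of exponentials. Second, the isolation theorem of \cite{BLZZ21} excludes CAP representations, and these do occur in $\mc Q_k(1)$. We keep them by using a pseudocoefficient with only six $K$-types.

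The plan of cancelling the stable term against $G^c$ is the one followed in \cite{Dal}, where it is credited to Chenevier and Ta\"ibi.

\subsection{Summary}
Section \ref{real} studies the test function at infinity and section \ref{iwahori} the one at $2$. Section \ref{tf} proves the trace formula, corollary \ref{simple}, for $G$ and for $\PGL_2\times\PGL_2$. Section \ref{endo} compares the regular elliptic terms of these two groups and $G^c$. Section \ref{final} deduces theorem \ref{main} by linear independence of characters.

\subsection{Notation}
\begin{itemize}
\item $p=2$ and $q=3$ are two auxiliary primes, and $v$ is a general prime.
\item $H=(\SL_2\times\SL_2)/\mu_2$ and $H'=\PGL_2\times\PGL_2$, with isogeny $\pr:H\to H'$.
\item $T$ is a split maximal torus, $\Om$ is the Weyl group, and $\rho$ is the half-sum of the positive roots, for whichever group is under discussion. Parabolic induction and Jacquet modules are normalized.
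\item Adelic groups have Tamagawa measure, and $\tau(L)$ is the Tamagawa number. For $L=G,G^c,H,H'$ we give each $L(\Z_v)$ volume $1$. This fixes the measure on $L(\R)$.
\item $\mc H$ and $\mc H_q\subseteq\mc H$ are the spherical Hecke algebras of $G(\A^{\infty,p})$ and $G(\Q_q)$. We view their elements as functions of Satake parameters. For $h\in\mc H$, $h'$ is the spherical function on $H'$ with Satake transform $h\circ\iota$.
\item $E^L(f)=\sum_\gamma\tau(L_\gamma)O_\gamma(f)$ is the regular elliptic term. The sum is over the conjugacy classes in $L(\Q)$ whose centralizer $L_\gamma$ is a $\Q$-anisotropic torus.
\item $D_w$ is the discrete series of even weight $w$ on $\PGL_2(\R)$, and $\varphi'$ is a compactly supported, $K$-finite pseudocoefficient of $D_{w_1}\boxtimes D_{w_2}$.
\item $a_n\approx b_n$ means that $a_n-b_n=O(e^{-Nn})$ for every $N$.
\end{itemize}

\section{Quaternionic Discrete Series}\label{real}
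\subsection{Roots and $K$-types}
Let $K=(\SU(2)\times\SU(2))/\pm1$ be the standard maximal compact subgroup of $G(\R)$, with the short factor first. Weights are pairs $(a,b)\in\Z^2$ with $a\equiv b\pmod 2$. For $a,b\ge0$, we also write $(a,b)$ for the $K$-type $\Sym^a\boxtimes\Sym^b$. The compact roots are $(\pm2,0)$ and $(0,\pm2)$. The non-compact roots are $(\pm1,\pm1)$, which are short, and $(\pm3,\pm1)$, which are long. We have
\begin{equation}\label{coroots}
\la(a,b),(\pm1,1)^\vee\ra=\frac{3b\pm a}2,\qquad \la(a,b),(\pm3,1)^\vee\ra=\frac{b\pm a}2.
\end{equation}
Take simple roots $\alpha_1=(2,0)$ and $\alpha_2=(-3,1)$. Then $\beta=(0,2)$, $\rho=(1,3)$, and $\rho_K=(1,1)$. The representation $\pi_k$ has minimal $K$-type $(0,2k)$ and Harish-Chandra parameter
\[
\xi=(k-2)\beta+\rho=(1,2k-1).
\]
The quadratic form $Q(a,b)=a^2+3b^2$ is $\Om$-invariant. Therefore, for any short root $\alpha$ and orthogonal long root $\alpha'$,
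\begin{equation}\label{Q}
Q(\nu)=\la\nu,\alpha^\vee\ra^2+3\la\nu,\alpha'^\vee\ra^2.
\end{equation}
In particular,
\begin{equation}\label{Qxi}
Q(\xi)=1+3(2k-1)^2=(3k-2)^2+3k^2=(3k-1)^2+3(k-1)^2.
\end{equation}

\subsection{The Pseudocoefficient}
Write $\mf g=\mf k\oplus\mf p$, so that $\mf p=(3,1)$. The half-spin modules of $\mf p$ have highest weights $\om\rho-\rho_K$ for $\om\rho=(1,3),(4,2),(5,1)$. They are $S^+=(0,2)\oplus(4,0)$ and $S^-=(3,1)$. Tensoring with $\xi-\rho_K=(0,2k-2)$ gives
\begin{align*}
Y^+&=(0,2k)\oplus(0,2k-2)\oplus(0,2k-4)\oplus(4,2k-2),\\
Y^-&=(3,2k-1)\oplus(3,2k-3).
\end{align*}
Let $\varphi\in C_c^\infty(G(\R))$ be Labesse's index function \cite{Lab91} for these data. It is a Paley-Wiener function of the Casimir operator times a linear combination of the projectors onto the six $K$-types above. Thus it is $K$-finite and annihilates every representation containing none of the six. For irreducible unitary $\sigma$, it satisfies
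\begin{equation}\label{index}
\tr\sigma(\varphi)=\dim\Hom_K(Y^+,\sigma)-\dim\Hom_K(Y^-,\sigma).
\end{equation}

The next statement is called trace-distinguishability in \cite{Dal}. We prove it by the classical Dirac operator method of \cite{Par72,HP73}. The uniqueness step is a case of Schmid's characterization of discrete series \cite{Sch75}.

\begin{prop}\label{td}
For irreducible unitary $\sigma$, the trace $\tr\sigma(\varphi)$ is $1$ if $\sigma=\pi_k$ and $0$ otherwise.
\end{prop}

\begin{proof}
Let $\sigma$ have infinitesimal character $\nu$. The Dirac operator on $\sigma\otimes(S^+\oplus S^-)$ is symmetric, commutes with $K$, and exchanges the two summands. By Parthasarathy's formula \cite{Par72}, its square acts on the $K$-type $\mu$ by a positive multiple of $Q(\mu+\rho_K)-Q(\nu)$. Taking $\mu=\xi-\rho_K$ shows that \eqref{index} vanishes unless $Q(\nu)=Q(\xi)$.

Assume $Q(\nu)=Q(\xi)$. If $\sigma$ contains $(a,b)$ with $b\ge2$, then $\sigma\otimes S^+$ contains $(a,b-2)$, so
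\[
(a+1)^2+3(b-1)^2-Q(\xi)\ge0.
\]
The left side is $12(2-k)$ at $(3,2k-1)$ and $24(2-k)$ at $(4,2k-2)$. It is less than $12(2-k)$ at $(3,2k-3)$, $(0,2k-2)$, and $(0,2k-4)$. Since $k>2$, none of these five types occurs in $\sigma$. So \eqref{index} is the multiplicity of $\tau=(0,2k)$.

Let $X$ be the quotient of $U(\mf g)\otimes_{U(\mf k)}\tau$ by the submodule generated by the summand $(3,2k-1)$ of $\mf p\otimes\tau=(3,2k+1)\oplus(3,2k-1)$. If $\sigma$ contains $\tau$, its Harish-Chandra module is a quotient of $X$. This applies in particular to $\pi_k$.

The $n$th graded piece of $X$ is a quotient of $\mf p^{\otimes n}\otimes\tau$. Under the second $\SU(2)$, this is a multiple of $(\C^2)^{\otimes n}\otimes\Sym^{2k}\C^2$. The relation symmetrizes each of the $n$ factors $\C^2$ with the last $2k$, so the graded piece is a multiple of $\Sym^{2k+n}\C^2$. Hence the generating type $\tau$ occurs in $X$ only once. It follows that $X$ has a unique irreducible quotient, necessarily $\pi_k$, and that $\tau$ occurs once in it.
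\end{proof}

Both maximal Levi subgroups of $G$ are isomorphic to $\GL_2$. Call one \emph{short} or \emph{long} according to the length of its root.

\begin{lem}\label{weights}
Let $M$ be a standard maximal Levi subgroup and $\sigma$ a unitary twist of $D_w$ on $M(\R)$. If $\varphi$ does not annihilate $\Ind\sigma$, then $w\le3k$ when $M$ is short and $w\le k+1$ when $M$ is long.
\end{lem}

\begin{proof}
By Frobenius reciprocity, one of the six $K$-types has a weight of size at least $w$ on $\SO(2)\subseteq\SL_2(\R)\subseteq M(\R)$. By a Cayley transform, this circle is $K$-conjugate to the coroot circle of a non-compact root of the same length as the root of $M$. Now use \eqref{coroots}: on the six types, $(3b+a)/2\le3k$ and $(b+a)/2\le k+1$.
\end{proof}

\section{Iwahori Test Functions}\label{iwahori}
\subsection{Traces and Orbital Integrals}
Let $L$ be one of $G,H,H'$ and let $I\subseteq L(\Z_v)$ be the standard Iwahori subgroup. For a dominant cocharacter $\lb$, put
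\[
\theta_\lb=\theta^L_\lb=v^{-\la\rho,\lb\ra}\vol(I)^{-1}\,\mathbf 1_{I\lb(v)I}.
\]
We identify an unramified character of $T(\Q_v)$ with the point $\chi\in\wh T$ such that its value at $\lb(v)$ is $\lb(\chi)$. For $\pi$ of finite length, let $\Exp(\pi)$ be the multiset of unramified characters in the Jacquet module of $\pi$ along the Borel subgroup. We recall from \cite[\S2]{Cas80}:
\begin{itemize}
\item $\theta_\lb*\theta_{\lb'}=\theta_{\lb+\lb'}$, and $\theta_0$ is the projector onto $I$-fixed vectors.
\item The eigenvalues of $\theta_\lb$ on $\pi^I$ are the $\lb(\chi)$ for $\chi\in\Exp(\pi)$, with multiplicity.
\item $\Exp(\Ind\chi)$ is the multiset of all $\om\chi$ for $\om\in\Om$.
\end{itemize}
The following is also well known; compare \cite{Fli90,Lab90}. We give $T(\Z_v)$ volume $1$ and write $D_L$ for the Weyl discriminant.

\begin{lem}\label{orb}
Let $\lb$ be strictly dominant. Every element in the support of $\theta_\lb$ is conjugate to some $\gamma\in\lb(v)T(\Z_v)$. Every such $\gamma$ is strongly regular and has $|D_L(\gamma)|^{1/2}O_\gamma(\theta_\lb)=1$.
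\end{lem}

\begin{proof}
Put $t=\lb(v)$. On $tT(\Z_v)$ we have $|D_L|=v^{2\la\rho,\lb\ra}$. An element conjugating one point of $tT(\Z_v)$ to another normalizes $T$ and fixes $\lb$, so it lies in $T$. This gives strong regularity. It also shows that the conjugation map
\[
I/T(\Z_v)\times tT(\Z_v)\to ItI
\]
is injective. Its Jacobian is $|D_L|=[ItI:I]$, so its image is a compact subset of full volume, hence all of $ItI$. Therefore $\{g:g^{-1}\gamma g\in ItI\}=T(\Q_v)I$, which gives the orbital integral.
\end{proof}

\subsection{Unramified Representations of $G_2$}
Call $\chi\in\wh T$ \emph{dominant} if $|\alpha^\vee(\chi)|\ge1$ for all positive roots $\alpha$ of $G$. Every semisimple class of $\wh G$ has a dominant representative. The next lemma lets us read off level-$1$ multiplicities from Iwahori level.

\begin{lem}\label{dominant}
Let $\chi$ be dominant and $\pi$ an irreducible representation of $G(\Q_v)$. The multiplicity of $\chi$ in $\Exp(\pi)$ is the order of its stabilizer $\Om_\chi$ if $\pi$ is unramified with Satake parameter $\chi$. Otherwise it is $0$.
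\end{lem}

\begin{proof}
If $\chi\in\Exp(\pi)$, then $\pi$ embeds in $\Ind\chi$, so $\pi^\vee$ is a quotient of $\Ind\chi^{-1}$. Let $M$ be the standard Levi subgroup whose roots are the $\alpha$ with $|\alpha^\vee(\chi)|=1$. The induction of $\chi^{-1}$ to $M$ is a twist of a unitary, unramified principal series of $T$, $\GL_2$, or the adjoint group $G_2$. These are irreducible \cite{Key82}.

So $\Ind\chi^{-1}$ is a standard module, and its only irreducible quotient is the image of the long intertwining operator. By the Gindikin-Karpelevich formula, that operator multiplies the spherical vector by
\[
\prod_{\alpha:\,|\alpha^\vee(\chi)|>1}\frac{1-v^{-1}\alpha^\vee(\chi)^{-1}}{1-\alpha^\vee(\chi)^{-1}}\ne0.
\]
Hence $\pi$ is unramified. Since $\Ind\chi$ has exactly one unramified constituent, all $|\Om_\chi|$ copies of $\chi$ in $\Exp(\Ind\chi)$ belong to it.
\end{proof}

\begin{dfn}
A semisimple class $c_q$ of $\wh G$ is \emph{small} if $|\alpha^\vee(c_q)|<q^3$ for every long root $\alpha$ of $G$. Equivalently, all its eigenvalues in the $7$-dimensional representation have absolute value less than $q^3$.
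\end{dfn}

The coroot of a short root is a sum of the coroots of two long roots. So a small class also has $|\alpha^\vee(c_q)|<q^6$ for every short root $\alpha$.

\begin{lem}\label{small}
If $c_q$ is not small, then all three terms of \eqref{JL} are zero.
\end{lem}

\begin{proof}
Let $\pi$ be a discrete representation of $G$ or $G^c$ counted in \eqref{JL}. Since $\pi_\infty$ is non-trivial, strong approximation shows that $\pi_q$ is non-trivial. It is unitary, so its matrix coefficients tend to $0$ at infinity \cite{HM79}. Take $\lb=\beta^\vee$, for which $\la\rho,\lb\ra=3$. On $\pi_q^I$,
\[
(q^{-3}\theta_\lb)^n=\theta_0\,\pi_q(\lb(q)^n)\,\theta_0\longrightarrow0.
\]
By lemma \ref{dominant}, a dominant representative $\chi$ of $c_q$ lies in $\Exp(\pi_q)$. Therefore $|\beta^\vee(\chi)|<q^3$, and this is the largest of the $|\alpha^\vee(\chi)|$ for $\alpha$ long.

For a pair counted by $n_k(c)$, Hecke's trivial bound says that the Satake eigenvalues of each form have absolute value at most $q^{1/2}$. Those of $c_q$ in the $7$-dimensional representation then have absolute value at most $q$.
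\end{proof}

\section{Trace Formula}\label{tf}
In this section $L$ is $G$ or $H'$, and $R$ is the right regular representation on $L^2(L(\Q)\bs L(\A))$. From now on, $\theta_\lb$ is always taken at the prime $p$. A function on $L(\R)$ is \emph{Schwartz} if it and all its left and right derivatives decay faster than every power of a matrix norm.

\begin{dfn}
Let $F=\sum_i\varphi_i\otimes h_i$ be a finite sum, with $\varphi_i$ Schwartz on $L(\R)$ and $h_i$ in the spherical Hecke algebra of $L(\A^{\infty,p})$. Call $F$ \emph{purely cuspidal} if $R(F\otimes\theta_0)$ vanishes on the orthogonal complement of the cusp forms.
\end{dfn}

\subsection{Geometric Side}
\begin{prop}\label{geom}
Let $F$ be purely cuspidal and $\lb$ strictly dominant. Then $R(F\otimes\theta_{n\lb})$ has trace class for $n\ge1$, and
\[
\tr R(F\otimes\theta_{n\lb})\approx E^L(F\otimes\theta_{n\lb}).
\]
\end{prop}

\begin{proof}
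Put $F_n=F\otimes\theta_{n\lb}$ and $\mc K_n(x,y)=\sum_{\gamma\in L(\Q)}F_n(x^{-1}\gamma y)$. Below, $A>1$ denotes constants depending only on $F$ and $\lb$. All implied constants are independent of $n$ and $x$.

\emph{Set-up.} Let $\alpha_1,\alpha_2$ be the simple roots of $L$. Let $U_1,U_2$ be the fundamental representations if $L=G$, and the adjoint representations of the two factors if $L=H'$. In both cases $U_i$ is self-dual and its highest weight $\varpi_i$ is a root. The stabilizers $P_i$ of the highest weight lines are the standard maximal parabolics. Every other weight of $U_i$ is $\varpi_i-\alpha_i$ minus a possibly empty sum of simple roots.

Choose a basis of weight vectors for an integral model of $U_1\oplus U_2$, and let $\|\cdot\|$ be the operator norm on $L(\R)$. Then $\|g\|\ge1$ and $\|g^{-1}\|\ll\|g\|$. By reduction theory, we may take $x^\infty\in L(\wh\Z)$ and $x_\infty$ of the form $a$ times an element of a fixed compact set, where $a\in T(\R)^0$ and $\alpha_i(a)\gg1$. Write $\|x\|=\|x_\infty\|$. Then $\max_i\alpha_i(a)\gg\|x\|^\eps$ for a fixed $\eps>0$.

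There is an integer $d$ such that, for $n\geq 1$, every $\gamma$ contributing to $\mc K_n(x,x)$ has entries in $d^{-n}\Z$. Fix $b>(\dim U_1+\dim U_2)^2$. Summing over all $\gamma\in L(\Q)$ with such entries,
\begin{equation}\label{lattice}
\sum_\gamma\|x^{-1}\gamma x\|^{-b}\ll\|x\|^{2b}\sum_\gamma\|\gamma\|^{-b}\ll d^{nb}\|x\|^{2b}.
\end{equation}
By lemma \ref{orb}, every contributing $\gamma$ is strongly regular. It is therefore elliptic exactly when it lies in no proper $\Q$-parabolic. Split
\[
\mc K_n(x,x)=\mc K_n^\el(x)+\mc K_n^\pa(x)
\]
accordingly. We bound each of the three functions.

\emph{The whole kernel.} The function $\mc K_0$ has uniform moderate growth, by the count in \eqref{lattice} applied to the derivatives of $F$. It is cuspidal in both variables because $F$ is purely cuspidal. It is therefore rapidly decreasing along with all its derivatives \cite[I.2]{MW95}. The same then holds for
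\[
\mc K_n(x,y)=\int_{L(\Q_p)}\theta_{n\lb}(g)\,\mc K_0(xg,y)\,dg.
\]
So $R(F_n)$ has trace class and its trace is the integral of $\mc K_n(x,x)$. Since $\|\theta_{n\lb}\|_1=p^{n\la\rho,\lb\ra}$, the decay of $\mc K_0$ in its second variable gives
\begin{equation}\label{b1}
|\mc K_n(x,x)|\ll A^n\|x\|^{-2b}.
\end{equation}

\emph{The elliptic part.} An elliptic $\gamma$ does not lie in $P_i(\Q)$. Its matrix therefore has a non-zero entry, of size at least $d^{-n}$, taking the highest weight vector of $U_i$ to a lower weight. The same entry of $a^{-1}\gamma a$ is $\gg d^{-n}\alpha_i(a)$. This holds for both $i$, so $\|x^{-1}\gamma x\|\gg d^{-n}\|x\|^\eps$. We also have
\begin{equation}\label{schwartz}
|F_n(g)|\ll_N\|g_\infty\|^{-N-b}\qquad\text{for every }N.
\end{equation}
Taking $N=4b/\eps$ and using \eqref{lattice},
\begin{equation}\label{b2}
\sum_{\gamma\text{ elliptic}}|F_n(x^{-1}\gamma x)|\ll A^n\|x\|^{-2b}.
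\end{equation}
In particular, the integral of $\mc K_n^\el$ converges absolutely and unfolds to $E^L(F_n)$.

\emph{The parabolic part.} If a contributing $\gamma$ lies in a rational conjugate of $P_i$, it stabilizes a rational line in $U_i$. Its eigenvalue $y\in\Q^\times$ on that line is the value of a root at $\gamma$, and $y^{-1}$ is an eigenvalue too. Now $\gamma$ is conjugate in $L(\Q_p)$ into $\lb(p)^nT(\Z_p)$, and $\lb$ is regular. After possibly inverting $y$, we get $|y|_p\le p^{-n}$. The product of the $|y|_v$ over the other primes is bounded in terms of the support of the $h_i$. By the product formula,
\[
\|x^{-1}\gamma x\|\ge|y|_\infty\gg p^n.
\]
So \eqref{lattice} and \eqref{schwartz} give, for every $N$,
\begin{equation}\label{b3}
|\mc K_n^\pa(x)|\ll_Np^{-Nn}d^{nb}\|x\|^{2b}.
\end{equation}

On the other hand, \eqref{b1} and \eqref{b2} give $|\mc K_n^\pa(x)|\ll A^n\|x\|^{-2b}$. The geometric mean of this bound and \eqref{b3} is independent of $x$:
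\[
|\mc K_n^\pa(x)|\ll_NA^np^{-Nn/2}.
\]
Here $A$ does not depend on $N$. Since $L(\Q)\bs L(\A)$ has finite volume, we are done.
\end{proof}

\subsection{Spectral Side}
\subsubsection{Multipliers}
We need three general facts to produce purely cuspidal functions.
\begin{enumerate}
\item Let $u$ be an entire, $\Om$-invariant function of the infinitesimal character that decays rapidly on vertical strips. Let $\psi\in C_c^\infty(L(\R))$ be $K$-finite. Then there is a Schwartz function $u\star\psi$ with $\sigma(u\star\psi)=u(\nu)\sigma(\psi)$ for every irreducible admissible $\sigma$ of infinitesimal character $\nu$. This is the $K$-finite multiplier theorem of \cite[\S2]{BLZZ21}, essentially due to Delorme.
\item The regular orbital integrals of a Schwartz function are determined by its traces on tempered representations. See \cite{Her83}; for $\PGL_2$ this is classical.
\item The orthogonal complement of the cusp forms is the closed span of the pseudo-Eisenstein series attached to cuspidal data on proper Levi subgroups \cite[II.1--II.2]{MW95}. By Mellin inversion, $F$ is therefore purely cuspidal if $F\otimes\theta_0$ annihilates $\Ind\sigma$ for every unitary cuspidal representation $\sigma$ of every proper Levi subgroup.
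\end{enumerate}

Consider a finite sum $\mu(\nu,c_q)=\sum_iu_i(\nu)h_i(c_q)$, with $u_i$ as in (1) and $h_i$ spherical at $q$. On $G$, put
\[
F_\mu=\sum_i(u_i\star\varphi)\otimes h_i,
\]
with the unit of the Hecke algebra at the primes other than $p$ and $q$. On a unitary representation with infinitesimal character $\nu$ and Satake parameter $c_q$, it acts as $\mu(\nu,c_q)$ times $\varphi\otimes1$. On $H'$ we make the same definition with $\varphi'$.

For $\ell\in\{\sh,\lo\}$, define
\[
P_\ell(s,c_q)=\prod_{\substack{\alpha>0\\\alpha\text{ of length }\ell}}\big(\alpha^\vee(c_q)+\alpha^\vee(c_q)^{-1}-q^s-q^{-s}\big).
\]
This is a polynomial in $q^s+q^{-s}$ with coefficients in $\mc H_q$. It vanishes exactly when $\alpha^\vee(c_q)=q^s$ for some root $\alpha$ of length $\ell$. Hence, for $c_q$ small and $s$ real,
\begin{equation}\label{nonzero}
P_\lo(s,c_q)\ne0\ \text{ if }s\ge3,\qquad P_\sh(s,c_q)\ne0\ \text{ if }s\ge6.
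\end{equation}

\subsubsection{The multiplier on $G$}
\begin{lem}\label{muG}
There is a $\mu$ such that $F_\mu$ is purely cuspidal on $G$ and $\mu(\xi,c_q)\ne0$ for all small $c_q$.
\end{lem}

\begin{proof}
Write the Laplace eigenvalues of the Maass cusp forms on $\Gamma_0(p)$ as $(1-r_j^2)/4$. They are positive, so no $r_j$ is a non-zero integer. The upper bound in Weyl's law gives $\sum_{r_j\ne0}|r_j|^{-4}<\infty$. Set
\[
g(r)=r^2e^{r^6}\prod_{r_j\ne0}\big(1-r^2/r_j^2\big)e^{r^2/r_j^2}.
\]
The product is $O(e^{C|r|^4})$ for some $C$. So $g$ is even, entire, and rapidly decreasing on vertical strips. Its only zeros are $0$ and the $\pm r_j$.

Let $\mu=\mu_1\mu_2\mu_3\mu_4$, where
\begin{align*}
\mu_1&=\prod_{\alpha>0}g(\la\nu,\alpha^\vee\ra),&
\mu_3&=\prod_{w\le3k}P_\lo\Big(\sqrt{\tfrac13\big(Q(\nu)-(w-1)^2\big)},\,c_q\Big),\\
\mu_2&=\sum_{\alpha\text{ long}}\big(\alpha^\vee(c_q)-q^{\la\nu,\alpha^\vee\ra}\big),&
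\mu_4&=\prod_{w\le k+1}P_\sh\Big(\sqrt{Q(\nu)-3(w-1)^2},\,c_q\Big),
\end{align*}
and $w$ runs over positive even integers. Since $P_\ell$ is even in $s$, every factor is entire and $\Om$-invariant in $\nu$. On a vertical strip the square roots have bounded real part, because $|Q(\nu)|+\operatorname{Re}Q(\nu)\le2Q(\operatorname{Re}\nu)$. So the coefficients of $\mu_2\mu_3\mu_4$ are bounded there, while $\mu_1$ decays rapidly. Thus $F_\mu$ is defined.

We check the criterion in (3). Let $\sigma$ be a unitary cuspidal representation of a proper standard Levi subgroup $M$. We may assume that $\Ind\sigma$ has vectors fixed by $I\times G(\wh\Z^p)$. Then $\sigma$ is unramified away from $p$ and has Iwahori-fixed vectors at $p$. Let $\nu$ and $c_q$ be the parameters of $\Ind\sigma$. Recall that a Hecke character of $\Q$ that is unramified at all primes has the form $|\cdot|^s$.

If $M=T$, this gives $\alpha^\vee(c_q)=q^{-\la\nu,\alpha^\vee\ra}$ for all $\alpha$, so $\mu_2(\nu,c_q)=0$.

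Otherwise $M\cong\GL_2$. Let $\alpha$ be its root and $\alpha^\perp$ an orthogonal root. The coroot $z$ of $\alpha^\perp$ parametrizes the center of $M$. The central character of $\sigma$ is some $|\cdot|^s$, so
\[
\la\nu,z\ra=s,\qquad z(c_q)=q^{-s}.
\]
Up to twist, $\sigma$ comes from a cusp form on $\Gamma_0(p)$. If that form is a Maass form, then $\la\nu,\alpha^\vee\ra=\pm r_j$ for some $j$, so $\mu_1(\nu)=0$. If it is holomorphic of even weight $w$, then $\la\nu,\alpha^\vee\ra=\pm(w-1)$. By lemma \ref{weights}, either $\varphi$ annihilates $\Ind\sigma_\infty$, or $w$ indexes a factor of $\mu_3$ (for $M$ short) or of $\mu_4$ (for $M$ long). By \eqref{Q}, the square root in that factor is $\pm s$, so the factor vanishes. This proves that $F_\mu$ is purely cuspidal.

Now take $\nu=\xi$ and $c_q$ small.
\begin{itemize}
\item $\mu_1\ne0$, since each $\la\xi,\alpha^\vee\ra$ is a non-zero integer.
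\item $\mu_2\ne0$, since $q^{\la\xi,\beta^\vee\ra}\ge q^5>6q^3$.
\item In $\mu_3$, \eqref{Qxi} shows that each square root is at least $k-1$. If $k=3$, then $w\le8=3k-1$ and it is at least $k$. So it is always at least $3$.
\item In $\mu_4$, \eqref{Qxi} shows that each square root is at least $3k-2\ge7$.
\end{itemize}
The last two factors are therefore non-zero by \eqref{nonzero}.
\end{proof}

\begin{note}
The CAP representations of Gan and Gurevich \cite{GG06} in $\mc Q_k(1)$ have the same parameters as Eisenstein series induced from weight $2k$ on the long Levi subgroup. No multiplier can separate the two. Lemma \ref{weights} shows that $\varphi$ already annihilates this family, which is why these representations survive.
\end{note}

\subsubsection{The multiplier on $H'$}
Write infinitesimal characters of $H'(\R)$ as $(r_1,r_2)$, where $r_i$ is the pairing with the $i$th coroot. That of $D_{w_1}\boxtimes D_{w_2}$ is $\xi'=(w_1-1,w_2-1)$. Under $\iota$, the first root of $H'$ corresponds to a short root of $G$ and the second to a long one. Put
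\[
\mu'\big((r_1,r_2),c_q'\big)=e^{r_1^2+r_2^2}\,P_\sh(r_1,\iota(c'_q))\,P_\lo(r_2,\iota(c'_q)).
\]
Suppose the $i$th factor of a representation is induced from a Hecke character unramified at all primes. Then the $i$th coroot takes the value $q^{-r_i}$ on $c_q'$, so $\mu'$ vanishes. By (3), $F_{\mu'}$ is purely cuspidal.

\subsection{Final Formula}
Define
\[
h_0=\mu(\xi,\cdot)\,P_\sh(w_1-1,\cdot)\,P_\lo(w_2-1,\cdot)\in\mc H_q.
\]
Since $w_1\ge8$ and $w_2\ge4$, lemma \ref{muG} and \eqref{nonzero} show that $h_0$ is non-zero at every small class.

Let $\mc A$, $\mc A^c$, and $\mc A'$ be the sums, with multiplicity, of the finite parts of the discrete automorphic representations of $G$, $G^c$, and $H'$ whose infinite parts are $\pi_k$, $V$, and $D_{w_1}\boxtimes D_{w_2}$ respectively. These modules are admissible, and $\mc A'$ is multiplicity-free. Let $\varphi^c$ be the pseudocoefficient of $V$, a multiple of its character.

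\begin{cor}\label{simple}
Let $h\in h_0\mc H$. Let $\lb$ and $\lb'$ be strictly dominant for $G$ and $H'$ respectively. Then
\begin{align*}
\tr(\theta_{n\lb}\otimes h\mid\mc A)&\approx E^G(\varphi\otimes\theta_{n\lb}\otimes h),\\
\tr(\theta_{n\lb'}\otimes h'\mid\mc A')&\approx E^{H'}(\varphi'\otimes\theta_{n\lb'}\otimes h'),\\
\tr(\theta_{n\lb}\otimes h\mid\mc A^c)&=E^{G^c}(\varphi^c\otimes\theta_{n\lb}\otimes h).
\end{align*}
The first formula also holds with $\mc A$ replaced by its cuspidal part.
\end{cor}

\begin{proof}
Write $h=\mu(\xi,\cdot)h_1$ and apply proposition \ref{geom} to $F_\mu*h_1$, which is still purely cuspidal. By proposition \ref{td}, $u_i\star\varphi$ and $u_i(\xi)\varphi$ have the same traces on irreducible unitary representations. By (2), they also have the same regular orbital integrals. This identifies both sides of the first formula. The operator vanishes off the cuspidal spectrum, so its trace can be computed on either the discrete or the cuspidal spectrum.

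The second formula follows in the same way from $F_{\mu'}$. Here we use that, apart from $D_w$ itself, only finite-dimensional representations have non-zero trace against a pseudocoefficient of $D_w$. The third is the trace formula for a compact quotient together with lemma \ref{orb}.
\end{proof}

\section{Comparison of Elliptic Terms}\label{endo}
\subsection{Groups and Normalizations}
The group $\wh G$ is simply connected with trivial center, so its semisimple centralizers are connected. The elliptic endoscopic data of $G$ and $G^c$ are therefore split and have no outer automorphisms. Their groups are $G$, $\PGL_3$, and $H$, dual to $\wh G$, $\SL_3(\C)$, and $\SO_4(\C)$. We use the obvious $L$-embeddings.

Since $\tau(G)=\tau(G^c)=1$, the stabilization of the regular elliptic terms (\cite{Lan83}; see also \cite[Thm.~9.6]{Kot86}) reads
\begin{equation}\label{stab}
E^L(f)=\sum_{J\in\{G,\PGL_3,H\}}\Sigma^J(f^J),\qquad\Sigma^J(f^J)=\sum_\gamma SO_\gamma(f^J),
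\end{equation}
for $L=G$ or $G^c$ and $f$ compactly supported. Here $f^J$ is a transfer of $f$, and $\gamma$ runs over the strongly $G$-regular, elliptic stable classes in $J(\Q)$.

We normalize transfer factors by the Whittaker datum coming from the Chevalley pinning and the standard additive character. For $G^c$ we also use a cocycle realizing it as a pure inner form of $G$. These local factors satisfy the product formula required in \eqref{stab}; see \cite[\S6.4]{LS87} and \cite[\S4.4]{Kal18}. Since $H^1(\Q_v,G)$ is trivial, the factors for $G$ and $G^c$ agree at every prime.

\subsection{Real Transfers}
Let $\eta_{x,y}$ be a pseudocoefficient of a discrete series of $H(\R)$ with infinitesimal character $(x,y)$. Its stable orbital integrals vanish on non-compact tori. On a compact torus of volume $1$, they are the complex conjugate of the stable character of the packet.

Both $G(\R)$ and $G^c(\R)$ have Kottwitz sign $1$. Let $\pi$ be a discrete series of either group with Harish-Chandra parameter $\xi$. Shelstad's character identities (\cite{She82,She08}; for this normalization see \cite[\S5.6]{Kal16} or \cite{AK}) give the transfers of a pseudocoefficient of $\pi$:
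\begin{itemize}
\item The transfer to $G$ is a pseudocoefficient of any member of the discrete packet with infinitesimal character $\xi$. It does not depend on $\pi$.
\item The transfer to $\PGL_3$ is $0$, since $\PGL_3(\R)$ has no compact maximal torus.
\item The transfer to $H$ is
\[
\sum_{(\alpha,\alpha')}\la\mathrm{inv}(\pi),\alpha(-1)\ra\;\eta_{\la\xi,\alpha^\vee\ra,\la\xi,\alpha'^\vee\ra}.
\]
\end{itemize}
The sum is over the three pairs of orthogonal positive roots with $\alpha$ short. These index the three ways the parameter of $\pi$ factors through $\wh H$, with endoscopic element $\alpha(-1)$ in the dual torus. The class $\mathrm{inv}(\pi)\in H^1(\R,T_c)$, for $T_c$ the compact torus, is the position of $\pi$ relative to the generic discrete series. The pairing is that of Tate and Nakayama.

The signs are easy to evaluate. We have $H^1(\R,T_c)=T_c[2]$, and $t\in T_c[2]$ pairs with $\alpha(-1)$ to give $\alpha(t)$. Twisting by $t$ switches a root $\alpha$ between compact and non-compact exactly when $\alpha(t)=-1$. For the generic discrete series both simple roots are non-compact, so its compact roots are those of even height. The sign is therefore $(-1)^{\hgt\alpha}$ if $\alpha$ is compact for $\pi$ and $-(-1)^{\hgt\alpha}$ if it is not:
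\[
\begin{array}{ccccc}\toprule
\alpha&\alpha'&(\la\xi,\alpha^\vee\ra,\la\xi,\alpha'^\vee\ra)&\pi_k&V\\\midrule
\alpha_1&3\alpha_1+2\alpha_2&(1,\,2k-1)&-&-\\
\alpha_1+\alpha_2&3\alpha_1+\alpha_2&(3k-2,\,k)&-&+\\
2\alpha_1+\alpha_2&\alpha_2&(3k-1,\,k-1)&+&-\\\bottomrule
\end{array}
\]
Subtracting the two instances of \eqref{stab} gives
\begin{multline}\label{diff}
E^G(\varphi\otimes f^\infty)-E^{G^c}(\varphi^c\otimes f^\infty)\\
=2\,\Sigma^H\big(\eta_{3k-1,k-1}\otimes(f^\infty)^H\big)-2\,\Sigma^H\big(\eta_{3k-2,k}\otimes(f^\infty)^H\big).
\end{multline}

\subsection{Transfers at Finite Places}
Take $f^\infty=\theta_\lb\otimes h$ with $\lb$ strictly dominant and $h\in\mc H$. Identify the split tori of $G$ and $H$ with a single torus $T$, so that the positive roots of $H$ are $\alpha_1$ and $\beta$. Let
\[
\Om^H=\{\om\in\Om:\om^{-1}\alpha_1>0,\ \om^{-1}\beta>0\}.
\]
The $\om\lb$ for $\om\in\Om^H$ are the three $H$-dominant elements of $\Om\lb$. On the split torus, the transfer factor is just $|D_G|^{1/2}|D_H|^{-1/2}$. So lemma \ref{orb} shows that $\theta_\lb$ transfers to $\sum_{\om\in\Om^H}\theta^H_{\om\lb}$. By the fundamental lemma for spherical Hecke algebras \cite{Ngo10,Wal06,Hal95}, $h$ transfers to the spherical function $h^H$ with the same Satake transform on $\wh T$.

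Both functions are pulled back from $H'$. Indeed, $\pr$ is finite over $\Z$, so the preimages of $H'(\Z_v)$ and its Iwahori subgroup are the corresponding subgroups of $H(\Q_v)$. The Iwahori-Bruhat decomposition then gives $\theta^H_{\om\lb}=\theta^{H'}_{\om\lb}\circ\pr$. Since $\pr$ is an isomorphism on unipotent radicals, the integral defining the Satake transform gives $h^H=h'\circ\pr$. In total,
\[
(f^\infty)^H=f'\circ\pr,\qquad\text{where }f'=\sum_{\om\in\Om^H}\theta^{H'}_{\om\lb}\otimes h'.
\]
At each prime, $f'$ is supported on double cosets of cocharacters in $X_*(T)$. Consequently, $\det g_1\det g_2$ has even valuation at every prime for $(g_1,g_2)$ in the support of $f'$.

\subsection{The $H$ Term}
\begin{prop}\label{compare}
For $\lb$ strictly dominant and $h\in\mc H$,
\[
E^G(\varphi\otimes\theta_\lb\otimes h)-E^{G^c}(\varphi^c\otimes\theta_\lb\otimes h)=(-1)^k\sum_{\om\in\Om^H}E^{H'}(\varphi'\otimes\theta_{\om\lb}\otimes h').
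\]
\end{prop}

\begin{proof}
Because of the factor at $p$, every element in the support of $f'\circ\pr$ is strongly $G$-regular. We can therefore ignore that condition in $\Sigma^H$.

Let $z$ be the non-trivial central element of $H$. The function $f'\circ\pr$ is $z$-invariant, while $SO_{z\gamma}(\eta_{x,y})=(-1)^{x+1}SO_\gamma(\eta_{x,y})$. The term of \eqref{diff} with $x$ even therefore vanishes. The other has $(x,y)=\xi'$ and coefficient $2(-1)^k$. It remains to show that
\begin{equation}\label{half}
2\,\Sigma^H\big(\eta_{\xi'}\otimes(f'\circ\pr)\big)=E^{H'}(\varphi'\otimes f').
\end{equation}

First, $\eta_{\xi'}$ may be replaced by $\varphi'\circ\pr$. To see this, we compare measures. Both $H(\Q)\bs H(\A)/H(\wh\Z)$ and $H'(\Q)\bs H'(\A)/H'(\wh\Z)$ are the manifold $(\SL_2(\Z)\bs\SL_2(\R))^2$. Its volumes for the two measures are $\tau(H)=2$ and $\tau(H')=4$. So the measure on $H'(\R)$ is locally twice that on $H(\R)$. The same is true of the volume-$1$ measures on the compact tori, since one torus is a double cover of the other. The quotient measures therefore agree.

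Next, let $S$ be the centralizer of a strongly $G$-regular $\gamma\in H$ and put $S'=\pr S$. Then $S\bs H=S'\bs H'$ as varieties. Over any local field, the stable orbital integral at $\gamma$ is an integral over the points of this variety. By Hilbert's theorem 90, those points form a single orbit under the points of $H'$. Hence $SO_\gamma(\varphi'\circ\pr)=O_{\pr\gamma}(\varphi')$. This is $0$ on non-compact tori and the conjugate of the character of $D_{w_1}\boxtimes D_{w_2}$ on the compact one. The pullback of that character to $H(\R)$ is the stable character attached to $\xi'$, as required.

The same identification works adelically. The quotient of the Tamagawa measures on $(S\bs H)(\A)$ is defined by an invariant rational top form and by the Artin $L$-function of $X^*(S)\otimes\Q$. Neither changes under isogeny. For $\gamma\in H(\Q)$, this gives
\[
SO_\gamma\big((\varphi'\otimes f')\circ\pr\big)=O_{\pr\gamma}(\varphi'\otimes f').
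\]

Finally, let $\gamma'=(g_1,g_2)\in H'(\Q)$ contribute to the right side of \eqref{half}. It lifts to $H(\Q)$ exactly when $\det g_1\det g_2$ is a square. This number has even valuation at every prime, and it is positive because $\gamma'$ is elliptic at infinity. So $\gamma'$ has two lifts. They are not stably conjugate, since the centralizer of $\gamma'$ is connected. Stable conjugacy and conjugacy agree for strongly regular elements of $H'(\Q)$, so the left side of \eqref{half} is
\[
4\sum_{\gamma'}O_{\gamma'}(\varphi'\otimes f').
\]
The centralizer of $\gamma'$ is a product of two anisotropic tori of dimension $1$, so its Tamagawa number is $4$. This proves \eqref{half}.
\end{proof}

\section{Multiplicities and Counts}\label{final}
\subsection{Removing the Error}
For $\lb$ strictly dominant and $h\in\mc H$, consider
\begin{multline*}
\Delta(\lb,h)=\tr(\theta_\lb\otimes h\mid\mc A)-\tr(\theta_\lb\otimes h\mid\mc A^c)\\
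-(-1)^k\sum_{\om\in\Om^H}\tr(\theta_{\om\lb}\otimes h'\mid\mc A').
\end{multline*}
Only finitely many automorphic representations contribute, since the level and the infinite parts are fixed. Expanding the traces at $p$ in exponents gives a finite sum
\[
\Delta(\lb,h)=\sum_{\chi,\,c^p}a(\chi,c^p)\,\lb(\chi)\,h(c^p),
\]
where $\chi\in\wh T$, $c^p$ is a family of Satake parameters away from $p$, and $a(\chi,c^p)\in\Z$.

Corollary \ref{simple} and proposition \ref{compare} give $\Delta(n\lb,h_0h)\approx0$. As a function of $n$, this has the form $\sum_jb_jz_j^n$ with the $z_j$ distinct and non-zero. Its generating function is entire by the estimate, but it has a pole at $1/z_j$ whenever $b_j\ne0$. So every $b_j$ vanishes, and $\Delta(\lb,h_0h)=0$ for all $\lb$ and $h$.

The strictly dominant cocharacters form a semigroup that generates $X_*(T)$. Linear independence of characters therefore gives $a(\chi,c^p)h_0(c_q)=0$. In particular,
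\begin{equation}\label{azero}
a(\chi,c^p)=0\qquad\text{whenever $c_q$ is small.}
\end{equation}

\subsection{The Multiplicity Formula}
We now prove \eqref{JL}. By lemma \ref{small}, we may assume that $c_q$ is small. Let $\chi$ be a dominant representative of $c_p$. We compute $a(\chi,c^p)$.

By lemma \ref{dominant}, $\mc A$ and $\mc A^c$ together contribute
\[
|\Om_\chi|\Big(m^G(\pi_k\otimes\pi(c))-m^{G^c}(V\otimes\pi(c))\Big).
\]
Let $\sigma$ be a constituent of $\mc A'$ that has Iwahori-fixed vectors at $p$, is unramified elsewhere, and has Satake parameters mapping to $c^p$. It contributes $-(-1)^k$ for each pair $(\om,\chi')\in\Om^H\times\Exp(\sigma_p)$ with $\om^{-1}\iota(\chi')=\chi$. Each factor of $\sigma_p$ is either an unramified twist of the Steinberg representation or an irreducible, unramified principal series. There are two cases.
\begin{itemize}
\item Some factor is a twist of the Steinberg representation. Let $\alpha\in\{\alpha_1,\beta\}$ be its positive root. Then $|\alpha^\vee(\chi')|=p^{-1}$ for all $\chi'\in\Exp(\sigma_p)$. Since $\om^{-1}\alpha>0$, the point $\om^{-1}\iota(\chi')$ is never dominant, so $\sigma$ contributes nothing.
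\item Both factors are unramified. Then $\sigma$ comes from a unique pair in $\mc S_{w_1}(1)\times\mc S_{w_2}(1)$, and $\Exp(\sigma_p)$ consists of the four Weyl translates of its Satake parameter $\chi_0'$. The points $\om^{-1}\iota(\chi')$ are then the twelve $\Om$-translates of $\iota(\chi_0')$, with multiplicity. Exactly $|\Om_\chi|$ of them equal $\chi$ if $\iota(\chi'_0)$ lies in the class $c_p$, and none does otherwise.
\end{itemize}
Adding up,
\[
a(\chi,c^p)=|\Om_\chi|\Big(m^G(\pi_k\otimes\pi(c))-m^{G^c}(V\otimes\pi(c))-(-1)^kn_k(c)\Big),
\]
so \eqref{azero} proves \eqref{JL}. By the last sentence of corollary \ref{simple}, the same argument applies to the cuspidal multiplicity.

\subsection{The Count}
Sum \eqref{JL} over $c$. The numbers $n_k(c)$ add up to $|\mc S_{w_1}(1)|\,|\mc S_{w_2}(1)|$. The group $G^c$ has class number $1$ \cite{Gro96}, so
\[
G^c(\Q)\bs G^c(\A)/G^c(\wh\Z)=G^c(\Z)\bs G^c(\R).
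\]
By Frobenius reciprocity, the multiplicities on $G^c$ add up to $\dim V^{G^c(\Z)}$. This gives \eqref{count} and completes the proof of theorem \ref{main}. \qed

\begin{note}
The term $\dim V^{G^c(\Z)}$ is the average of a character over a finite group and is tabulated in \cite{CR15}. The table and the closed-form expression in \cite{Dal} are evaluations of \eqref{count}.
\end{note}

\end{document}
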